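\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^2_+}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Uniqueness of vortex dipoles]{A Short Proof of Uniqueness and Stability for a Variational Family of Vortex Dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Jeong, Qin, and Zhan proved that the traveling vortex dipoles which maximize the kinetic energy penalized by enstrophy, under constraints on mass and impulse, are unique up to translation near the Lamb dipole and at large impulse. We give a short proof of their theorem and of the accompanying results on the mass transition, orbital stability, and limiting profiles. A single inequality shows that two suitably centered dipoles with equal mass and impulse coincide whenever their cores lie in a disc of explicit radius. In both regimes the limiting core lies well inside such a disc, so the equation never has to be linearized.
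\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vortex dipole is a pair of counter-rotating vortices that moves without changing shape. In an ideal planar fluid it is modeled by a traveling wave of
\begin{equation}\label{eq:euler}
\partial_t\zeta+u\cdot\nabla\zeta=0,\qquad u=\nabla^\perp\Delta^{-1}\zeta,
\end{equation}
which is odd in $x_2$ and nonnegative in $\Rp=\{x_2>0\}$. The best known example is the explicit dipole of Chaplygin and Lamb \cite{MV94}. Many others arise as maximizers of conserved quantities \cite{Tur83,BNL13,AC22}. Compactness of maximizing sequences then makes the set of maximizers stable, and an individual wave inherits this stability if it is the only maximizer up to translation.

For the family constructed by Abe and Choi \cite{AC22}, such uniqueness was recently proved in two ranges of the impulse by Abe, Jeong, Qin, and Zhan \cite{AJQZ}. The purpose of this note is to give a simpler proof.

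\subsection{The variational problem}

Let $N(x)=-\frac1{2\pi}\log|x|$ and $\bar y=(y_1,-y_2)$, and set
\[
G(x,y)=N(x-y)-N(x-\bar y),\qquad \G\omega(x)=\int_{\Rp}G(x,y)\omega(y)\,dy,\qquad E[\omega]=\frac12\int_{\Rp}\omega\,\G\omega\,dx .
\]
We write $\|\cdot\|_p$ for the $L^p$ norm and $L^1_*=L^1(\Rp;x_2\,dx)$. For $\lambda,\mu,\nu>0$, let $S_{\mu,\nu,\lambda}$ be the set of maximizers of $E[\omega]-\frac1{2\lambda}\|\omega\|_2^2$ among nonnegative $\omega\in L^2(\Rp)$ with impulse $\int x_2\omega=\mu$ and mass $\int\omega\le\nu$. A change of variables gives
\begin{equation}\label{eq:scaling}
S_{\mu,\nu,\lambda}=\bigl\{\lambda\nu\,\omega(\sqrt\lambda\,\cdot):\omega\in S_{\kappa,1,1}\bigr\},\qquad \kappa=\frac{\mu\sqrt\lambda}{\nu},
\end{equation}
and the same change, with time rescaled by $\lambda\nu$, preserves \eqref{eq:euler}. We therefore take $\lambda=\nu=1$ throughout; every statement below transfers to general parameters by \eqref{eq:scaling}. Thus we study
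\[
I_\kappa=\sup_{\omega\in K_\kappa}E_2[\omega],\qquad E_2[\omega]=E[\omega]-\frac12\|\omega\|_2^2,
\]
\[
K_\kappa=\Bigl\{\omega\in L^2(\Rp):\ \omega\ge0,\ \int x_2\omega=\kappa,\ \int\omega\le1\Bigr\},
\]
and its set of maximizers $S_\kappa=S_{\kappa,1,1}$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\omega=(\G\omega-Wx_2-\gamma)_+\quad\text{in }\Rp,
\end{equation}
and $\Omega=\{\omega>0\}$ is called the core. A \emph{translate} always means a horizontal translate. A function is \emph{Steiner symmetric} if it is even in $x_1$ and nonincreasing in $|x_1|$.

Let $j_{m,1}$ be the first positive zero of the Bessel function $J_m$. These numbers increase with $m$, and
\begin{equation}\label{eq:zeros}
j_{0,1}=2.40\ldots<3<j_{1,1}=3.83\ldots<4<5<j_{2,1}=5.13\ldots .
\end{equation}
In polar coordinates, the Lamb dipole of impulse $\kappa$ is
\[
\omega^L_\kappa=-\frac{2W^L_\kappa}{J_0(j_{1,1})}J_1(r)\sin\theta\;\mathbf 1_{\{r<j_{1,1}\}},\qquad W^L_\kappa=\frac{\kappa}{\pi j_{1,1}^2}.
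\]
It solves \eqref{eq:EL} with $W=W^L_\kappa$ and $\gamma=0$. More precisely (see \cite[(1.3)]{AC22}),
\begin{equation}\label{eq:Lambstream}
\frac{\G\omega^L_\kappa}{x_2}-W^L_\kappa=
\begin{cases}
-\dfrac{2W^L_\kappa}{J_0(j_{1,1})}\dfrac{J_1(r)}r>0,& r<j_{1,1},\\[10pt]
-W^L_\kappa\bigl(1-j_{1,1}^2/r^2\bigr),& r\ge j_{1,1}.
\end{cases}
\end{equation}
Its mass is $\kappa/\kappa_*$, where
\[
\kappa_*=-\frac{\pi j_{1,1}^2J_0(j_{1,1})}{4\int_0^{j_{1,1}}rJ_1(r)\,dr}=1.76\ldots .
\]

We take the following published facts as our starting point, as does \cite{AJQZ}. They are, in order, \cite[Theorem 1.3, \S2.2, Proposition 3.1]{AC22}, \cite[Theorems 6.1 and 1.5]{AC22}, \cite[(2.4)]{AC22}, and \cite[Theorem 1.3]{AC22}.

\begin{theorem}[Abe--Choi]\label{thm:AC}
Let $\kappa>0$.
\begin{itemize}
\item[(a)] The set $S_\kappa$ contains a Steiner symmetric function. Every $\omega\in S_\kappa$ has bounded support and solves \eqref{eq:EL} with uniquely determined $W>0$ and $\gamma\ge0$. If $\gamma>0$, then $\int\omega=1$.
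\item[(b)] If $\omega\in S_\kappa$ has $\gamma=0$, it is a translate of $\omega^L_\kappa$. There is $\kappa_0>0$ such that $S_\kappa$ consists of these translates for $\kappa\le\kappa_0$.
\item[(c)] For $\omega\in K_\kappa$ and $\eta\in K_{\kappa'}$ we have $|E[\omega]-E[\eta]|\le C(\kappa+\kappa')^{1/2}\|\omega-\eta\|_2^{1/2}$.
\item[(d)] If $\omega_n\in K_{\kappa_n}$, $\kappa_n\to\kappa$, and $E_2[\omega_n]\to I_\kappa$, then suitable translates of a subsequence converge in $L^2\cap L^1_*$. By \textup{(c)}, the limit belongs to $S_\kappa$.
\end{itemize}
\end{theorem}

\subsection{Main results}

The next four theorems are Theorems 1.2--1.5 of \cite{AJQZ}. The central one is Theorem \ref{thm:unique}.

\begin{theorem}[Mass transition]\label{thm:transition}
If $0<\kappa\le\kappa_*$, then $S_\kappa$ consists of the translates of $\omega^L_\kappa$; in particular $\gamma=0$, and the mass equals $1$ only for $\kappa=\kappa_*$. If $\kappa>\kappa_*$, then every $\omega\in S_\kappa$ has $\gamma>0$, $\int\omega=1$, and $\dist(\spt\omega,\partial\Rp)>0$.
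\end{theorem}

\begin{theorem}[Uniqueness and continuity]\label{thm:unique}
There are $\delta_*>0$ and $\kappa_{**}>\kappa_*+\delta_*$ with the following property. For $\kappa\in(0,\kappa_*+\delta_*]\cup[\kappa_{**},\infty)$, the set $S_\kappa$ consists of the translates of one Steiner symmetric function $\omega_\kappa$. On both intervals, $\kappa\mapsto\omega_\kappa$ is continuous with values in $L^2\cap L^1_*\cap L^\infty(\Rp)$.
\end{theorem}

\begin{theorem}[Stability]\label{thm:stability}
Let $\kappa$ be as in Theorem \ref{thm:unique} and let $\varepsilon>0$. There is $\delta>0$ such that, if $0\le\zeta_0\in L^\infty\cap L^1\cap L^1_*(\Rp)$, $\int\zeta_0\le1$, and
\[
\inf_{a\in\R}\|\zeta_0-\omega_\kappa(\cdot+(a,0))\|_2+\Bigl|\int x_2\zeta_0-\kappa\Bigr|\le\delta,
\]
then the Yudovich solution of \eqref{eq:euler} starting from the odd extension of $\zeta_0$ satisfies
\[
\inf_{a\in\R}\|\zeta(t)-\omega_\kappa(\cdot+(a,0))\|_{L^2\cap L^1_*(\Rp)}\le\varepsilon\qquad\text{for all }t\in\R .
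\]
\end{theorem}

The profile at large impulse is the radial vortex of unit mass,
\[
\omega^R=\frac{J_0(r)}{2\pi j_{0,1}J_1(j_{0,1})}\mathbf 1_{\{r<j_{0,1}\}},\qquad \gamma_R=-\frac1{2\pi}\log j_{0,1}.
\]
We write $B(x,R)$ for an open disc and $B_R=B(0,R)$. Unless stated otherwise, vorticities on $\Rp$ are extended by zero.

\begin{theorem}[Limiting profiles]\label{thm:limits}
Let $W$ and $\gamma$ be the constants in \eqref{eq:EL} for $\omega_\kappa$.
\begin{itemize}
\item[(i)] For $\kappa_*<\kappa\le\kappa_*+\delta_*$, the function $\omega_\kappa$ vanishes outside $B_5$, and
\[
C^{-1}\gamma\le\dist(\spt\omega_\kappa,\partial\Rp)\le C\gamma .
\]
As $\kappa\to\kappa_*^+$, we have $\omega_\kappa\to\omega^L_{\kappa_*}$ uniformly, $W\to W^L_{\kappa_*}$, and $\gamma\to0$.
\item[(ii)] For $\kappa\ge\kappa_{**}$, the function $\omega_\kappa(\cdot+(0,\kappa))$ vanishes outside $B_3$. As $\kappa\to\infty$, it converges uniformly to $\omega^R$, and
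\begin{equation}\label{eq:multipliers}
W\kappa\to\frac1{4\pi},\qquad \gamma-\frac1{2\pi}\log(2\kappa)\to\gamma_R-\frac1{4\pi}.
\end{equation}
\end{itemize}
\end{theorem}

We make no claim for $\kappa_*+\delta_*<\kappa<\kappa_{**}$, where uniqueness is left open in \cite{AJQZ}.

\subsection{Related works}

\subsubsection{The original proof}
In \cite{AJQZ}, two sequences of distinct maximizers are assumed to exist, and their normalized difference is shown to converge to a solution of a linearized equation. This is ruled out by a spectral analysis of two operators, one at $\omega^L_{\kappa_*}$ and one at $\omega^R$. The cores are localized with the help of the Steiner symmetry of all maximizers. At large impulse this takes polynomial support bounds, a local mass bound, a packing argument, and two free-energy estimates.

We use no result of \cite{AJQZ}, but we follow its overall plan of first identifying the two limiting profiles. From it we also take the identities \eqref{eq:identities}, the lower bound \eqref{eq:flux}, and the use of the planar free energy, whose maximizer was determined in \cite{CCV15}.

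\subsubsection{Other uniqueness results}
Uniqueness of the Lamb dipole goes back to Burton \cite{Bur96}, and coercivity of the second variation at this dipole was proved by Li, Song, and Zhou \cite{LSZ26}. Concentrated pairs of patches are treated in \cite{CQZZ25}, and the two ends of Norbury's family of vortex rings in \cite{QZ26}.

\subsubsection{Sources of the method}
Testing the difference of two solutions against a spectral gap is the classical way to prove uniqueness for the plasma problem; see Temam \cite{Tem77}. The norm of the Cauchy transform and the spectrum of the logarithmic potential on a disc were computed in \cite{AH89,AKL92}. Lemma \ref{lem:disc} is a variant of those results with moment conditions. Its proof passes to a first derivative, as in Payne's comparison of buckling and membrane eigenvalues \cite{Pay55}. The diameter bound in Lemma \ref{lem:diam} adapts an argument of Turkington \cite{Tur83}. The homogeneity argument for Theorem \ref{thm:transition} is implicit in \cite{AC22,AJY}.

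\subsection{Main ideas}

If two solutions of \eqref{eq:EL} have the same mass and impulse, their difference $\zeta$ satisfies $\|\zeta\|_2^2\le\int\zeta\,\G\zeta$, with no error term. On the other hand, if $\zeta$ is supported in a disc of radius $R$ and has a few vanishing moments, then
\[
\int\zeta\,\G\zeta\le\frac{R^2}{j_{k,1}^2}\|\zeta\|_2^2,
\]
with $k=2$ for a half-disc resting on the boundary and $k=1$ for an arbitrary disc. Mass and impulse supply all but one of the moment conditions, and a translation supplies the last. Hence $\zeta=0$ if $R<j_{k,1}$. The limiting cores have radius $j_{k-1,1}$, so uniqueness in both regimes comes down to $j_{k-1,1}<j_{k,1}$; see Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
& Near the Lamb dipole & Large impulse\\ \hline
Translation fixed by & $\int x_1x_2\,\omega=0$ & $\int x_1\omega=0$\\ \hline
Radius of the limiting core & $j_{1,1}$ & $j_{0,1}$\\ \hline
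Radius containing all cores & $5$ & $3$\\ \hline
Uniqueness holds below radius & $j_{2,1}$ & $j_{1,1}$\\ \hline
\end{tabular}
\vspace{8pt}
\caption{The radii in the two regimes.}\label{tab}
\end{table}

It remains to localize the cores. Near the Lamb dipole this follows from uniform convergence of $\G\omega/x_2$. At large impulse, one pointwise bound for $G$ shows that every point of the core has more than half of the mass within a fixed distance, which bounds the diameter. Neither argument uses symmetry.

\subsection{Organization of the paper}
Section \ref{s:2} gives uniform bounds and proves Theorem \ref{thm:transition}. Section \ref{s:3} contains the uniqueness criterion, which is applied to the two regimes in \S\ref{s:4} and \S\ref{s:5}. Continuity and stability are deduced in \S\ref{s:6}.

\section{Basic properties of maximizers}\label{s:2}

In this section we bound all maximizers at once and then locate the mass transition. From now on, $C$ and $c$ denote positive absolute constants.

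\subsection{Uniform bounds and identities}

For $f\in L^1\cap L^\infty$, splitting the integral at $|x-y|=(\|f\|_1/\|f\|_\infty)^{1/2}$ gives
\begin{equation}\label{eq:riesz}
\int\frac{|f(y)|}{|x-y|}\,dy\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}.
\end{equation}
Since $|\nabla_xG|\le1/(\pi|x-y|)$ and $\G f=0$ on $\partial\Rp$, it follows that
\begin{equation}\label{eq:grad}
\|\G f/x_2\|_\infty\le\|\nabla\G f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}.
\end{equation}

\begin{lemma}\label{lem:basic}
Every $\omega\in S_\kappa$ is Lipschitz continuous on $\R^2$ and satisfies
\begin{gather}
\|\omega\|_\infty+\|\nabla\omega\|_\infty+\|\G\omega/x_2\|_\infty\le C,\label{eq:uniform}\\
2I_\kappa=W\kappa+\gamma,\qquad W\kappa=\|\omega\|_2^2\le C.\label{eq:identities}
\end{gather}
Moreover, $\kappa\mapsto I_\kappa$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
The number $M=\|\omega\|_\infty$ is finite, because $\omega\le\G\omega$ and $\omega\in L^2$ has bounded support. At any point of the core, $W<\G\omega/x_2$, so $W\le C\sqrt M$ by \eqref{eq:grad}. By \eqref{eq:EL} and \eqref{eq:grad}, $\omega$ vanishes on $\partial\Rp$ and has Lipschitz constant at most $C\sqrt M$. Hence $\omega\ge M/2$ on a disc of radius $c\sqrt M$, and $1\ge\int\omega\ge cM^2$. This proves \eqref{eq:uniform}, and also $\|\omega\|_2^2\le M\le C$.

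Integrating \eqref{eq:EL} against $\omega$ gives the first identity, since $\gamma\int\omega=\gamma$. The kernel $G$ is symmetric and $G(sx,sy)=G(x,y)$ for $s>0$, so $\int\omega\,x\cdot\nabla\G\omega=0$. Therefore
\[
-\int\omega^2=\int\omega\,x\cdot\nabla\omega=\int\omega\,(x\cdot\nabla\G\omega-Wx_2)=-W\kappa .
\]

Finally, let $\tau=\kappa/\kappa'$. The function $\tau^2\omega(\tau\,\cdot)$ lies in $K_{\kappa'}$, has the same energy $E$ as $\omega$, and has $L^2$ norm $\tau\|\omega\|_2$. Thus $I_{\kappa'}\ge I_\kappa-C|\tau^2-1|$. Exchanging $\kappa$ and $\kappa'$ gives the continuity.
\end{proof}

\subsection{The mass transition}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
Let $\omega\in S_\kappa$. If $\kappa\le\kappa_*$, then $\omega^L_\kappa\in K_\kappa$. Choose $t\in(0,1]$ with $t\kappa\le\kappa_0$. Then $t\omega\in K_{t\kappa}$, and Theorem \ref{thm:AC}(b) gives
\[
E_2[t\omega]=t^2I_\kappa\ge t^2E_2[\omega^L_\kappa]=E_2[\omega^L_{t\kappa}]=I_{t\kappa}.
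\]
So $t\omega\in S_{t\kappa}$ is a translate of $\omega^L_{t\kappa}=t\omega^L_\kappa$.

If $\kappa>\kappa_*$, then $\omega^L_\kappa$ has mass greater than $1$. By Theorem \ref{thm:AC}(a) and (b), $\gamma>0$ and $\int\omega=1$. On the core, $\gamma<\G\omega\le Cx_2$, whence
\begin{equation}\label{eq:gaplower}
\dist(\spt\omega,\partial\Rp)\ge\gamma/C .\qedhere
\end{equation}
\end{proof}

\section{A coercive estimate and a uniqueness criterion}\label{s:3}

We first estimate the logarithmic energy of a function on a disc whose low moments vanish. We then apply the estimate to the difference of two solutions of \eqref{eq:EL}.

\subsection{The estimate on a disc}

\begin{lemma}\label{lem:disc}
Let $k\in\{1,2\}$. Let $f\in L^2(\R^2)$ be real, vanish outside $B_R$, and be orthogonal to all harmonic polynomials of degree at most $k$. If $k=2$, assume also that $f$ is odd in $x_2$. Then
\[
\int_{\R^2}f\,(N*f)\,dx=\|\nabla N*f\|_2^2\le\frac{R^2}{j_{k,1}^2}\|f\|_2^2 .
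\]
\end{lemma}

\begin{proof}
The equality is an integration by parts, valid because $\int f=0$. Expand $f=\sum_m f_m$ with $f_m=g_m(r)e^{im\theta}$. Convolution with $N$ commutes with rotations, so both sides of the inequality split into sums over $m$. Since $f_{-m}=\overline{f_m}$, and $f_0=0$ when $k=2$, it suffices to treat a single $f_m$ with $m\ge k-1$.

Let $\phi=N*f_m$ and $z=x_1+ix_2$. For $|z|>R$, the expansion of the logarithm gives
\[
\phi=\frac{\bar z^{-m}}{4\pi m}\int\bar z^mf\quad(m\ge1),\qquad \phi=-\frac{\log|z|}{2\pi}\int f\quad(m=0).
\]
Thus outside $B_R$ the function $\phi$ vanishes if $m\le k$, and it is antiholomorphic if $m>k$. In particular $\nabla\phi\in H^1(\R^2)$. Put $D_\pm=\partial_1\pm i\partial_2=e^{\pm i\theta}(\partial_r\pm ir^{-1}\partial_\theta)$ and
\[
v=\begin{cases}D_+\phi,& m\le k,\\ D_-\phi,& m>k.\end{cases}
\]
In both cases $v$ vanishes outside $B_R$, so $v\in H^1_0(B_R)$. Also $v=h(r)e^{in\theta}$, where $n=m+1$ in the first case and $n=m-1$ in the second, so that $n\ge k$. The lowest Dirichlet eigenvalue of $B_R$ on functions of this form is $j_{n,1}^2/R^2\ge j_{k,1}^2/R^2$. The symbols of $D_\pm$ have modulus $|\xi|$, so Plancherel's theorem yields
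\[
\|\nabla\phi\|_2=\|v\|_2\le\frac R{j_{k,1}}\|\nabla v\|_2=\frac R{j_{k,1}}\|\Delta\phi\|_2=\frac R{j_{k,1}}\|f_m\|_2 .\qedhere
\]
\end{proof}

\subsection{The uniqueness criterion}

The following statement does not require the solutions to be maximizers.

\begin{proposition}\label{prop:criterion}
Let $\omega^1,\omega^2$ be bounded solutions of \eqref{eq:EL}, with constants $W^i,\gamma^i$, which have the same mass and the same impulse. Then $\omega^1=\omega^2$ in each of the following cases:
\begin{itemize}
\item[(i)] both vanish outside $B_R$ with $R<j_{2,1}$, and $\int x_1x_2\,\omega^1=\int x_1x_2\,\omega^2$;
\item[(ii)] both vanish outside one disc of radius $R<j_{1,1}$, and $\int x_1\omega^1=\int x_1\omega^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta=\omega^1-\omega^2$. From $(a_+-b_+)^2\le(a_+-b_+)(a-b)$ and $\int\zeta=\int x_2\zeta=0$ we get
\begin{equation}\label{eq:monotone}
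\|\zeta\|_2^2\le\int_{\Rp}\zeta\bigl(\G\zeta-(W^1-W^2)x_2-(\gamma^1-\gamma^2)\bigr)\,dx=\int_{\Rp}\zeta\,\G\zeta\,dx .
\end{equation}

In case (i), let $f$ be the odd extension of $\zeta$, so that $N*f=\G\zeta$ in $\Rp$. It is orthogonal to $1$, $x_1$, and $x_1^2-x_2^2$ by oddness, and to $x_2$ and $x_1x_2$ by assumption. Lemma \ref{lem:disc} with $k=2$ gives $\int\zeta\,\G\zeta\le(R/j_{2,1})^2\|\zeta\|_2^2$.

In case (ii), let $f$ be the zero extension of $\zeta$, which is orthogonal to all affine functions. Both $N*f$ and $\G\zeta$ solve $-\Delta\phi=\zeta$ in $\Rp$, both are $O(|x|^{-1})$ with gradients $O(|x|^{-2})$, and $\G\zeta=0$ on $\partial\Rp$. Hence
\[
\int_{\Rp}\zeta\,\G\zeta=\int_{\Rp}|\nabla\G\zeta|^2=\int_{\Rp}\nabla(N*f)\cdot\nabla\G\zeta .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:disc} with $k=1$, applied about the center of the disc,
\[
\int\zeta\,\G\zeta\le\|\nabla N*f\|_2^2\le(R/j_{1,1})^2\|\zeta\|_2^2 .
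\]

In either case \eqref{eq:monotone} forces $\zeta=0$.
\end{proof}

\section{The regime near the Lamb dipole}\label{s:4}

We now verify condition (i) of Proposition \ref{prop:criterion} for $\kappa$ close to $\kappa_*$. In this section $\omega^L=\omega^L_{\kappa_*}$ and $W^L=W^L_{\kappa_*}$.

\subsection{Convergence and localization}

\begin{lemma}\label{lem:Lamb}
Let $\kappa_n\to\kappa_*$, and let $\omega_n\in S_{\kappa_n}$ satisfy $\int x_1x_2\,\omega_n=0$. Then $\omega_n$ vanishes outside $B_5$ for large $n$, and
\begin{equation}\label{eq:Lambconv}
\|\omega_n-\omega^L\|_\infty+\|\G(\omega_n-\omega^L)/x_2\|_\infty+|W_n-W^L|+\gamma_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. Since $I_{\kappa_n}\to I_{\kappa_*}$, Theorems \ref{thm:AC}(d) and \ref{thm:transition} provide translates $\eta_n=\omega_n(\cdot+(a_n,0))$ which converge to $\omega^L$ in $L^2$. They are uniformly Lipschitz, so they converge uniformly. By \eqref{eq:grad} and \eqref{eq:identities}, the convergence \eqref{eq:Lambconv} holds with $\eta_n$ in place of $\omega_n$.

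By \eqref{eq:Lambstream}, $\G\omega^L/x_2-W^L\le-c$ for $|x|\ge4$. Hence, for large $n$, we have $\G\eta_n/x_2-W_n<0$ there, and $\eta_n$ vanishes outside $B_4$ by \eqref{eq:EL}. It follows that
\[
-a_n\kappa_n=\int x_1x_2\,\eta_n\to\int x_1x_2\,\omega^L=0 .
\]
So $a_n\to0$. Thus $\omega_n$ vanishes outside $B_5$ for large $n$ and converges uniformly to $\omega^L$. One more use of \eqref{eq:grad} gives \eqref{eq:Lambconv}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness for $\kappa\le\kappa_*+\delta_*$ and of Theorem \ref{thm:limits}(i)]
For $\kappa\le\kappa_*$, Theorem \ref{thm:transition} applies with $\omega_\kappa=\omega^L_\kappa$. By Lemma \ref{lem:Lamb} and \eqref{eq:Lambstream}, there are $\delta_*,c>0$ such that, for $\kappa_*<\kappa\le\kappa_*+\delta_*$, every $\omega\in S_\kappa$ with $\int x_1x_2\,\omega=0$ vanishes outside $B_5$ and satisfies
\begin{equation}\label{eq:axis}
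\gamma<c,\qquad \G\omega(0,t)-Wt\ge ct\quad\text{for }0<t\le1 .
\end{equation}
All these maximizers have mass $1$, and $5<j_{2,1}$. By Proposition \ref{prop:criterion}(i), there is only one of them. It must be the Steiner symmetric maximizer of Theorem \ref{thm:AC}(a), which we call $\omega_\kappa$. Every element of $S_\kappa$ has a translate with $\int x_1x_2\,\omega=0$, so $S_\kappa$ consists of the translates of $\omega_\kappa$.

By \eqref{eq:axis}, the point $(0,t)$ lies in the core for $\gamma/c<t\le1$. Together with \eqref{eq:gaplower}, this gives the distance estimate in Theorem \ref{thm:limits}(i). The limits are those of \eqref{eq:Lambconv}.
\end{proof}

\section{The regime of large impulse}\label{s:5}

Here we verify condition (ii) of Proposition \ref{prop:criterion} for large $\kappa$. We first bound the diameter of the core, and then improve the bound by identifying the limiting profile.

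\subsection{The diameter of the core}

Let $\mathcal K$ be the set of bounded, compactly supported $\eta\ge0$ on $\R^2$ with $\int\eta=1$ and $\int x\,\eta=0$. Define the free energy
\[
\E[\eta]=\frac12\int\eta\,(N*\eta)-\frac12\int\eta^2 .
\]
For $|x|,|y|\le R\le\kappa/2$ we have
\begin{equation}\label{eq:Gexp}
G\bigl(x+(0,\kappa),y+(0,\kappa)\bigr)=N(x-y)+\frac1{2\pi}\log(2\kappa)+O(R/\kappa).
\end{equation}
So if $\eta\in\mathcal K$ vanishes outside $B_R$, then $\eta(\cdot-(0,\kappa))\in K_\kappa$ and
\begin{equation}\label{eq:Eexp}
I_\kappa\ge E_2\bigl[\eta(\cdot-(0,\kappa))\bigr]=\E[\eta]+\frac1{4\pi}\log(2\kappa)+O(R/\kappa).
\end{equation}
Fixing one such $\eta$ and using \eqref{eq:identities}, we find that for large $\kappa$ every maximizer satisfies
\begin{equation}\label{eq:flux}
2\pi\gamma=4\pi I_\kappa-2\pi W\kappa\ge\log\kappa-C .
\end{equation}

\begin{lemma}\label{lem:diam}
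There is $\rho>2$ such that, for all large $\kappa$, the core of every $\omega\in S_\kappa$ has diameter at most $2\rho$.
\end{lemma}

\begin{proof}
We use $|x-\bar y|\le|x-y|+2y_2$ and $1+ab\le(1+a)(1+b)$, with $a=2y_2/\kappa$ and $b=\kappa/|x-y|$. This gives
\[
2\pi G(x,y)\le\log\Bigl(1+\frac{2y_2}{|x-y|}\Bigr)\le\frac{2y_2}\kappa+\log\kappa+\log\Bigl(\frac1\kappa+\frac1{|x-y|}\Bigr).
\]
Let $x\in\Omega$, so that $\G\omega(x)>\gamma$. Integrate against $\omega(y)$, which has mass $1$ and impulse $\kappa$. By \eqref{eq:flux} the terms $\log\kappa$ cancel, and
\[
\int\log\Bigl(\frac1\kappa+\frac1{|x-y|}\Bigr)\omega(y)\,dy\ge-C .
\]
Let $2<\rho\le\kappa$. The logarithm is at most $-\log(\rho/2)$ for $|x-y|\ge\rho$, and at most $1/|x-y|$ everywhere. By \eqref{eq:riesz} and \eqref{eq:uniform},
\[
\log\frac\rho2\int_{|x-y|\ge\rho}\omega(y)\,dy\le C+\int\frac{\omega(y)}{|x-y|}\,dy\le C .
\]
Fix $\rho$ so large that $C<\frac12\log(\rho/2)$. Then every disc $B(x,\rho)$ with $x\in\Omega$ carries more than half of the mass, so any two of these discs intersect.
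\end{proof}

\subsection{Convergence and localization}

We use the strict Riesz rearrangement inequality \cite[Theorems 3.7 and 3.9]{LL01}. It states that if $g\ge0$ is radial, strictly decreasing, and vanishes at infinity, then $\int\eta\,(g*\eta)\le\int\eta^*(g*\eta^*)$, where $\eta^*$ is the symmetric decreasing rearrangement of $\eta\ge0$. When the integrals are finite, equality holds only if $\eta=\eta^*(\cdot-y)$ for some $y\in\R^2$. The inequality applies with $g=N$ to $\eta\in\mathcal K$, because on any bounded set $N$ differs from such a $g$ by a constant.

\begin{lemma}\label{lem:radial}
Let $\kappa_n\to\infty$, let $\omega_n\in S_{\kappa_n}$ satisfy $\int x_1\omega_n=0$, and set $\hat\omega_n=\omega_n(\cdot+(0,\kappa_n))$. Then $\hat\omega_n$ vanishes outside $B_3$ for large $n$, $\hat\omega_n\to\omega^R$ uniformly, and \eqref{eq:multipliers} holds along the sequence.
\end{lemma}

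\begin{proof}
Again it suffices to argue along a subsequence. For large $n$, the function $\hat\omega_n$ belongs to $\mathcal K$, and it vanishes outside $B_{2\rho}$ by Lemma \ref{lem:diam}. By \eqref{eq:uniform} and the Arzel\`a--Ascoli theorem, we may assume that $\hat\omega_n$ converges uniformly to some $\eta\in\mathcal K$. Applying the equality in \eqref{eq:Eexp} to $\hat\omega_n$ gives
\begin{equation}\label{eq:Ilimit}
I_{\kappa_n}-\frac1{4\pi}\log(2\kappa_n)\to\E[\eta].
\end{equation}
Applying the inequality in \eqref{eq:Eexp} to $\eta^*\in\mathcal K$ then gives $\E[\eta^*]\le\E[\eta]$. Since $\|\eta^*\|_2=\|\eta\|_2$ and $\int x\,\eta=0$, the strict Riesz inequality shows that $\eta=\eta^*$.

By \eqref{eq:identities}, $W_n\to0$ and $W_n\kappa_n+\gamma_n=2I_{\kappa_n}$. Hence \eqref{eq:Gexp} and \eqref{eq:Ilimit} yield
\begin{equation}\label{eq:ulimit}
\G\omega_n\bigl(x+(0,\kappa_n)\bigr)-W_n(x_2+\kappa_n)-\gamma_n\to N*\eta(x)-2\E[\eta]
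\end{equation}
locally uniformly in $\R^2$. Thus $\eta=(N*\eta-2\E[\eta])_+$. The set $\{\eta>0\}$ is a disc centered at the origin. In this disc $-\Delta\eta=\eta$, and $\eta=0$ on its boundary. So the radius is $j_{0,1}$, the function $\eta$ is a multiple of $J_0(r)$ in the disc, and $\int\eta=1$ gives $\eta=\omega^R$.

By Newton's theorem, $N*\eta=-\frac1{2\pi}\log r$ for $r\ge j_{0,1}$. The limit in \eqref{eq:ulimit} vanishes at $r=j_{0,1}$, so $2\E[\eta]=\gamma_R$, and this limit equals $-\frac1{2\pi}\log(r/j_{0,1})\le-c$ for $r\ge3$. By \eqref{eq:EL}, $\hat\omega_n$ vanishes in $B_{2\rho}\setminus B_3$ for large $n$, and hence everywhere outside $B_3$.

Finally, $\int_0^{j_{0,1}}J_0(r)^2r\,dr=\frac12j_{0,1}^2J_1(j_{0,1})^2$ gives $\|\omega^R\|_2^2=1/(4\pi)$. Now \eqref{eq:multipliers} follows from \eqref{eq:identities} and \eqref{eq:Ilimit}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness for $\kappa\ge\kappa_{**}$ and of Theorem \ref{thm:limits}(ii)]
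By Lemma \ref{lem:radial}, there is $\kappa_{**}>\kappa_*+\delta_*$ such that, for $\kappa\ge\kappa_{**}$, every $\omega\in S_\kappa$ with $\int x_1\omega=0$ vanishes outside $B((0,\kappa),3)$. All these maximizers have mass $1$, and $3<j_{1,1}$. By Proposition \ref{prop:criterion}(ii), there is only one of them, and it is the Steiner symmetric maximizer $\omega_\kappa$ of Theorem \ref{thm:AC}(a). Every element of $S_\kappa$ has a translate with $\int x_1\omega=0$, so $S_\kappa$ consists of the translates of $\omega_\kappa$. The limits are those of Lemma \ref{lem:radial}.
\end{proof}

\section{Continuity and stability}\label{s:6}

Both remaining assertions follow from uniqueness by compactness. The argument for stability is the standard one; compare \cite[\S5]{AC22}.

\begin{proof}[Proof of continuity in Theorem \ref{thm:unique}]
Let $\kappa_n\to\kappa$ within one of the two intervals. The functions $\omega_{\kappa_n}$ are uniformly Lipschitz by \eqref{eq:uniform}. By Theorems \ref{thm:transition} and \ref{thm:limits}, they vanish outside a fixed bounded set. So every subsequence has a further subsequence that converges uniformly, hence in $L^2\cap L^1_*\cap L^\infty$. The limit lies in $K_\kappa$, is even in $x_1$, and has $E_2$ equal to $\lim I_{\kappa_n}=I_\kappa$. It is therefore an even translate of $\omega_\kappa$, that is, $\omega_\kappa$ itself.
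\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Otherwise there are $\varepsilon>0$, times $t_n\in\R$, and solutions $\zeta_n$ whose data satisfy the hypothesis with $\delta=1/n$, while the conclusion fails at $t=t_n$. The data lie in $K_{\kappa_n}$ with $\kappa_n\to\kappa$, and $E_2[\zeta_n(0)]\to I_\kappa$ by Theorem \ref{thm:AC}(c). The flow preserves the sign of the vorticity in $\Rp$, the mass, the impulse, and $E_2$; see \cite[(1.8) and \S5]{AC22}. Hence $\zeta_n(t_n)\in K_{\kappa_n}$ and $E_2[\zeta_n(t_n)]\to I_\kappa$. By Theorem \ref{thm:AC}(d), translates of a subsequence of $\zeta_n(t_n)$ converge in $L^2\cap L^1_*$ to an element of $S_\kappa$. By Theorem \ref{thm:unique}, this element is a translate of $\omega_\kappa$, a contradiction.
\end{proof}

\end{document}
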